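\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LQ}{\Lambda_{\mathbb{Q}}}
\newcommand{\SL}{\mathrm{SL}_{2}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CHtor}{\mathrm{CH}_{0}(X^{tor})}

\begin{document}

\title{Zero-dimensional cusps and divisibility of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

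\begin{abstract}
We give a simpler proof of Ma's theorem that, on a toroidal compactification of a
Siegel, Hilbert, orthogonal, Hermitian or quaternionic modular variety,
the points over the $0$-dimensional cusps have a single class in the integral Chow group.
Neither Roitman's torsion theorem nor the Margulis normal subgroup theorem is used.
Torsion is removed instead by the divisibility of Jacobians.
In $\Q$-rank at least two, the theorem comes from one four-term relation
on the square of a modular curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

By the theorem of Manin \cite{Manin} and Drinfeld \cite{Dr},
all cusps of a congruence modular curve have the same divisor class up to torsion.
Ma extended this to some Baily-Borel compactifications of higher dimension in \cite{Ma1}.
He then found in \cite{Ma2} that for $0$-dimensional cusps the torsion usually disappears,
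even on a toroidal compactification.
The purpose of this note is to prove the latter result by more elementary means.

The varieties concerned are the quotients $Y=\D/\G$ of the following types.
\begin{itemize}
\item (Siegel) $\G$ has finite index in $\Sp(\Lambda)$,
where $\Lambda$ is a symplectic lattice of rank $2g\geq 4$.
\item (Hilbert) $\G$ has finite index in $\SL(\mathcal{O}_F)$,
where $F$ is a totally real field of degree $n\geq 2$.
\item (Orthogonal) $\G$ has finite index in $\mathrm{O}^{+}(\Lambda)$,
where $\Lambda$ is a lattice of signature $(2,n)$ with $n\geq 3$.
\item (Hermitian, quaternionic) $\G$ is an arithmetic group of isometries of
a Hermitian space over an imaginary quadratic field, or of
a skew-Hermitian space over a definite quaternion algebra over $\Q$,
of dimension $2n$ and Witt index $n\geq 2$.
The real groups are $\mathrm{U}(n,n)$ and $\mathrm{SO}^{\ast}(4n)$.
\end{itemize}
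We write $\pi\colon X^{tor}\to X^{bb}$ for the morphism from a toroidal compactification of $Y$
to the Baily-Borel compactification.
We do not assume that $\G$ is neat or congruence, nor that $X^{tor}$ is smooth.

\begin{theorem}[Ma {\cite[Theorem 1.1]{Ma2}}]\label{main}
For $Y$ in this list and $X^{tor}$ projective,
all points of $X^{tor}$ which $\pi$ sends to $0$-dimensional cusps
have one and the same class in the integral Chow group $\CHtor$.
\end{theorem}

In \cite{Ma2} the cusps are joined by modular curves,
which shows that the difference of two such points is torsion.
The torsion is then removed on a smooth model.
It injects into the Albanese variety by Roitman's theorem \cite{Ro},
and the Albanese variety is zero by the Margulis normal subgroup theorem \cite{Margu}.

We use neither theorem.
Let $D=[\infty]-[0]$ on the modular curve $X(N)$.
The Manin-Drinfeld theorem gives $mD=0$ for some $m>0$.
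Since a Jacobian is a divisible group, we can also write $D=mE$.
Hence
\begin{equation}\label{eqn: key}
D\times D \: = \: mE\times D \: = \: E\times mD \: = \: 0
\qquad \text{in } \CH_0(X(N)\times X(N)).
\end{equation}
This is an \textit{integral} relation among the four corners of a rectangle of cusps.
A Siegel modular variety contains many such rectangles,
and two of them can share three corners.
Their fourth corners then have the same class, and this proves the Siegel case.
The argument involves no cohomology, and it exhibits the rational equivalence
(Remark \ref{rmk: explicit}), which the proof in \cite{Ma2} does not.
The Hermitian and quaternionic cases, and the orthogonal case of Witt index $2$, follow by pushforward.

There remain the Hilbert case and the orthogonal case of Witt index $1$, which reduces to it.
Here the $\Q$-rank is $1$ and there are no rectangles.
We keep Ma's modular curves, but use the fact that the cycle is torsion \textit{already on a curve}.
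Such a cycle can be deformed with the curve,
and the same divisibility, together with the Picard-Lefschetz formula, shows that it vanishes
(Proposition \ref{prop: curve}).
This is an easy special case of Roitman's theorem, and we prove it in full.

The principle behind \eqref{eqn: key} is well known.
It is the rigidity of torsion cycles, familiar from the work of Roitman \cite{Ro} and Suslin \cite{Su},
and we claim no novelty for the method of Proposition \ref{prop: curve}.
Products of modular curves were used in \cite{Ma1}
to compare cusps of positive dimension with rational coefficients.
Lemma \ref{lem: fiber} and the choice of subvarieties in \S \ref{sec: orthogonal}
are taken from \cite{Ma2}; we include their proofs.
The new point is the use of \eqref{eqn: key} on overlapping rectangles.

Apart from standard algebraic geometry and the basic properties of the compactifications,
we quote two results, both also used in \cite{Ma2}.
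One is the Manin-Drinfeld theorem.
The other says that in the Siegel and Hilbert cases
$\G$ contains a principal congruence subgroup (\cite{Me}, \cite{BMS}, \cite{Se}).

We treat the Siegel case in \S \ref{sec: Siegel} and the Hilbert case in \S \ref{sec: Hilbert}.
The other three are deduced from these in \S \ref{sec: orthogonal}.

\section{Siegel modular varieties}\label{sec: Siegel}

In \S \ref{ssec: class}, which applies to every $Y$ in our list,
we attach a Chow class to each $0$-dimensional cusp.
In \S \ref{ssec: Siegel proof} we show that these classes coincide in the Siegel case.

\subsection{The class of a cusp}\label{ssec: class}

We use the same letter for a rational boundary point of $\D$ and its image in $X^{bb}$.

\begin{lemma}\label{lem: fiber}
If $x$ is a $0$-dimensional cusp, all points of $\pi^{-1}(x)$ have the same class $c(x)\in\CHtor$.
\end{lemma}

\begin{proof}
At $x$ the domain $\D$ is realized as a tube domain over an open cone $\Omega$.
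By construction (\cite[Chapter III]{AMRT}), $\pi^{-1}(x)$ is the image of the torus orbits
attached to those cones of the fan which meet $\Omega$,
and finitely many of these orbits suffice.
Their closures are complete toric varieties, because the fan covers $\Omega$ and is locally finite there.
On a complete toric variety any two points are rationally equivalent.
Finally, $\pi^{-1}(x)$ is connected by Zariski's main theorem, since $X^{bb}$ is normal.
\end{proof}

Theorem \ref{main} thus says that the function $c$ is constant.
To find relations among its values it is enough to map into $X^{bb}$,
so we never have to compare fans.

\begin{lemma}\label{lem: push}
Let $S$ be a smooth projective variety and $f\colon S\to X^{bb}$ a morphism whose image meets $Y$.
There is a homomorphism $f_{\sharp}\colon \CH_0(S)\to\CHtor$ such that
$f_{\sharp}[s]=c(f(s))$ whenever $f(s)$ is a $0$-dimensional cusp.
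\end{lemma}

\begin{proof}
Let $Z$ be the closure of the graph of the rational map $\pi^{-1}\circ f$,
with projections $\sigma\colon Z\to S$ and $f'\colon Z\to X^{tor}$.
As $S$ is smooth, there is a pullback $\sigma^{\ast}\colon \CH_0(S)\to\CH_0(Z)$,
and $\sigma^{\ast}[s]$ is represented by a cycle on $\sigma^{-1}(s)$ (\cite[\S 8.1]{Fu}).
This cycle has degree $1$ because $\sigma$ is birational,
and $f'$ maps it into $\pi^{-1}(f(s))$.
So $f_{\sharp}=f'_{\ast}\sigma^{\ast}$ has the required property.
\end{proof}

Our morphisms arise as follows.
Let $\D'\hookrightarrow\D$ be a holomorphic embedding of Hermitian symmetric domains,
equivariant for a homomorphism $\rho\colon G'\to G$ of the underlying $\Q$-groups.
If $\G'$ is an arithmetic subgroup of $G'$ with $\rho(\G')\subset\G$,
we call $Y'=\D'/\G'\to Y$ a \textit{modular map}.
It extends to a morphism of the Baily-Borel compactifications,
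given at the boundary by the natural map of rational boundary components (\cite{Sa}, \cite{KK}).
Every arithmetic subgroup of $G'$ has a neat subgroup $\G'$ of finite index with $\rho(\G')\subset\G$,
and for neat $\G'$ there is a smooth projective toroidal compactification $S$ of $Y'$ (\cite{AMRT}).
Applying Lemma \ref{lem: push} to $S$, we obtain the following.

\begin{corollary}\label{cor: transfer}
Suppose that a modular map $Y'\to Y$ sends two $0$-dimensional cusps to
the $0$-dimensional cusps $x$ and $y$.
If Theorem \ref{main} holds for one smooth projective toroidal compactification of $Y'$,
then $c(x)=c(y)$.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}\label{ssec: Siegel proof}

Now let $Y$ be a Siegel modular variety.
The domain $\D$ consists of the Lagrangian subspaces of $\Lambda_{\C}$
on which $-i(w,\bar{w})$ is positive definite,
and its $0$-dimensional cusps are the Lagrangian subspaces of $\LQ$.

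For two Lagrangians $I, J\subset\LQ$ we call $r=g-\dim(I\cap J)$ their \textit{distance}.
There is a symplectic basis $e_1,\dots,e_g,f_1,\dots,f_g$ of $\LQ$ with
\begin{equation}\label{eqn: normal form}
I=\langle e_1,\dots,e_g\rangle, \qquad
J=\langle f_1,\dots,f_r,e_{r+1},\dots,e_g\rangle.
\end{equation}
Indeed, since $I=I^{\perp}$ and $J=J^{\perp}$,
complements of $I\cap J$ in $I$ and in $J$ are perfectly paired.
Choose dual bases $e_1,\dots,e_r$ and $f_1,\dots,f_r$ of them.
In the orthogonal complement of these vectors $I\cap J$ is Lagrangian,
so a basis of $I\cap J$ extends to a symplectic basis there.
In particular, $\Sp(\LQ)$ is transitive on pairs at a given distance.

When a symplectic basis is given, we abbreviate
$c(\langle v,w,e_3,\dots,e_g\rangle)$ to $c(v,w)$.

\begin{step}\label{step: rectangle}
For every symplectic basis of $\LQ$,
\begin{equation}\label{eqn: rectangle}
c(e_1,f_2)=c(e_1,e_2)-c(f_1,e_2)+c(f_1,f_2).
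\end{equation}
\end{step}

\begin{proof}
The basis defines a homomorphism $(\SL)^g\to\Sp(\LQ)$ and an equivariant embedding
\begin{equation*}
\HH^g\hookrightarrow\D, \qquad
(\tau_1,\dots,\tau_g)\mapsto\langle \tau_1e_1+f_1,\dots,\tau_ge_g+f_g\rangle.
\end{equation*}
As $\G$ is a congruence subgroup, it contains the image of $\G(N)^g$ for some $N$.
We obtain a morphism $\varphi\colon X(N)^g\to X^{bb}$.
By \eqref{eqn: key}, the class $D\times D\times[\infty]\times\dots\times[\infty]$ on $X(N)^g$ is zero.
The cusps $\tau_j=\infty$ and $\tau_j=0$ give the vectors $e_j$ and $f_j$,
so applying $\varphi_{\sharp}$ yields \eqref{eqn: rectangle}.
\end{proof}

\begin{step}\label{step: two}
Lagrangians at distance $2$ have the same class.
\end{step}

\begin{proof}
Replace $e_1$ by $e_1+e_2$ and $f_2$ by $f_2-f_1$.
The basis remains symplectic,
and the three Lagrangians on the right side of \eqref{eqn: rectangle} do not change.
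Therefore
\begin{equation*}
c(e_1,f_2)=c(e_1+e_2,\,f_2-f_1).
\end{equation*}
These two Lagrangians are at distance $2$.
By transitivity, every pair at distance $2$ has this form in some symplectic basis.
\end{proof}

\begin{step}\label{step: all}
All Lagrangians have the same class.
\end{step}

\begin{proof}
Step \ref{step: two} gives
$c(e_1,e_2)=c(e_1+f_1,\,f_2)=c(f_1,e_2)$ for every symplectic basis.
By \eqref{eqn: normal form} this settles distance $1$.
In general, exchanging $e_1,\dots,e_r$ for $f_1,\dots,f_r$ one at a time
leads from $I$ to $J$ by moves of distance $1$.
\end{proof}

This proves Theorem \ref{main} in the Siegel case.

\begin{remark}\label{rmk: explicit}
Regard $D$ and $E$ as divisors.
Let $u$ be a modular unit with $\mathrm{div}(u)=mD$,
and let $v$ be a function with $\mathrm{div}(v)=D-mE$.
Then \eqref{eqn: key} is the equality of cycles
\begin{equation*}
D\times D=\mathrm{div}(v)\times D+E\times\mathrm{div}(u).
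\end{equation*}
Thus the rational equivalence is carried by the two curves $X(N)\times\{0,\infty\}$, with the function $v$,
and by the curves $\{p\}\times X(N)$ for $p$ in the support of $E$, with the function $u$.
\end{remark}

\section{Hilbert modular varieties}\label{sec: Hilbert}

Let $Y=\HH^n/\G$ be a Hilbert modular variety.
Its cusps are represented by the points of $\proj^1(F)$, and all are $0$-dimensional.
In place of \eqref{eqn: key} we use the following fact, proved in \S \ref{ssec: curve}.

\begin{proposition}\label{prop: curve}
Let $X$ be a smooth complex projective variety of dimension $n\geq 2$ with $H^1(X,\Q)=0$,
and let $f\colon C\to X$ be a morphism from a smooth projective curve.
Then $f_{\ast}\colon \Pic(C)\to\CH_0(X)$ vanishes on torsion classes.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}\label{ssec: Hilbert proof}

By Corollary \ref{cor: transfer} it suffices to treat neat $\G$ and smooth $X^{tor}$.

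We recall the classical reason why $H^1(X^{tor},\Q)=0$
(cf.~\cite[Chapter I]{vdG}, as pointed out in \cite[\S 3.1]{Ma2}).
A holomorphic $1$-form on $X^{tor}$ pulls back to $\sum_j h_j\,dz_j$ on $\HH^n$,
and each summand is $\G$-invariant.
By the Koecher principle, the nonconstant Fourier terms of $h_j$ at any cusp have totally positive index.
The constant term is zero, by invariance under $z\mapsto\varepsilon^2z$
for a unit $\varepsilon$ of infinite order.
So the $\G$-invariant function $\mathrm{Im}(z_j)|h_j|$ tends to $0$ at the cusps and attains a maximum.
Starting from a maximum point, vary one coordinate $z_k$ with $k\ne j$.
The function stays constant by the maximum modulus principle,
and it tends to $0$ as $\mathrm{Im}(z_k)\to\infty$.
Hence every $h_j$ is zero, and $H^1(X^{tor},\Q)=0$ by the Hodge decomposition.

Given $x\ne y$ in $\proj^1(F)$, choose $\gamma\in\SL(F)$ with $\gamma(\infty)=x$ and $\gamma(0)=y$.
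As $\G$ is a congruence subgroup, $\tau\mapsto\gamma(\tau,\dots,\tau)$ induces a morphism
$X(N)\to X^{bb}$ for some $N$.
Its source is a smooth curve, so it lifts to $f\colon X(N)\to X^{tor}$.
Then $c(x)-c(y)=f_{\ast}D$,
which is zero by the Manin-Drinfeld theorem and Proposition \ref{prop: curve}.
\qed

\subsection{Proof of Proposition \ref{prop: curve}}\label{ssec: curve}

The assertion is clear for constant $f$.
Otherwise, by pushing forward, we may assume that $C$ is the normalization of $f(C)$.
Embed $X$ in a projective space.
For large $d$, a general choice of $n-1$ forms of degree $d$ vanishing on $f(C)$
cuts out a curve $C_0\supset f(C)$ on $X$.
Let $\mathcal{C}\to B$ be the family of all $1$-dimensional subschemes of $X$
cut out by $n-1$ forms of degree $d$.
It is projective and flat, and $B$ is Zariski open in an affine space.

A class $\chi\in H^1(C_b,\Q/\Z)$ on a fiber defines a torsion line bundle $L_{\chi}$ on $C_b$,
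with monodromy $\exp(2\pi i\chi)$.
We consider the homomorphisms
\begin{equation*}
\psi_b\colon H^1(C_b,\Q/\Z)\to\CH_0(X), \qquad \chi\mapsto c_1(L_{\chi})\cap[C_b].
\end{equation*}
Each $\chi$ extends, uniquely as a germ, to a neighborhood of $C_b$ in $\mathcal{C}$.
This gives classes $\chi_t$ on the nearby fibers $C_t$.

\setcounter{step}{0}

\begin{step}\label{step: rigid}
We have $\psi_t(\chi_t)=\psi_b(\chi)$ for $t$ near $b$.
\end{step}

\begin{proof}
Let $m$ be the order of $\chi$.
By proper base change (\cite[\S VI.2]{Mi}), the $\mu_m$-cover of $C_b$ defined by $\chi$
extends to the family over an \'etale neighborhood of $b$.
Restrict this neighborhood to the line through $b$ and $t$.
We obtain a smooth connected algebraic curve $T\to B$, with points again denoted by $b$ and $t$,
and a line bundle $L$ on $\mathcal{C}_T\subset T\times X$
such that $L^{\otimes m}$ is trivial, $L|_{C_b}=L_{\chi}$ and $L|_{C_t}=L_{\chi_t}$.

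Let $\bar{T}$ be the smooth completion of $T$.
Represent $c_1(L)\cap[\mathcal{C}_T]$ by a $1$-cycle and take its closure in $\bar{T}\times X$.
This correspondence induces a homomorphism $\Pic(\bar{T})\to\CH_0(X)$ which sends
each $s\in T$ to $c_1(L|_{C_s})\cap[C_s]$ (\cite[\S\S 10.1, 16.1]{Fu}).
The points of $T$ generate $\Pic(\bar{T})$, so the homomorphism is killed by $m$.
It therefore vanishes on the divisible group $\Pic^0(\bar{T})$, which contains $[t]-[b]$.
\end{proof}

\begin{step}\label{step: monodromy}
We have $\psi_b=0$ for every $b\in B$.
\end{step}

\begin{proof}
By Step \ref{step: rigid} we may take $b$ general.
Then the first $n-2$ forms cut out a smooth surface $S$,
and $C_b$ is a smooth member of a Lefschetz pencil on $S$.
We use three facts from Lefschetz theory (\cite[Chapters 1--3]{Vo}):
$H_1(S,\Q)=H_1(X,\Q)$;
the vanishing cycles $\delta$ span the kernel of $H_1(C_b,\Q)\to H_1(S,\Q)$;
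and the monodromy group contains the maps $v\mapsto v\pm(v,\delta)\delta$.

By the first two, the vanishing cycles span $H=H_1(C_b,\Q)\simeq H^1(C_b,\Q)$.
By Step \ref{step: rigid}, the composite of $\psi_b$ with the surjection $H\to H^1(C_b,\Q/\Z)$
is invariant under monodromy.
So it kills $(v,\delta)\delta$ for all $v\in H$.
Since the intersection form is nondegenerate, it kills each $\Q\delta$, hence all of $H$.
\end{proof}

Now let $\xi\in H^1(C,\Q/\Z)$, which we identify with the torsion subgroup of $\Pic(C)$.
Topologically, $C_0$ is obtained from the normalizations of its components
by identifying finitely many points.
So some $\chi\in H^1(C_0,\Q/\Z)$ pulls back to $\xi$ on $C$ and to $0$ on the other normalizations.
If $k$ is the multiplicity of $f(C)$ in $C_0$,
Step \ref{step: monodromy} gives $f_{\ast}(k\xi)=\psi_0(\chi)=0$.
Every torsion class of $\Pic(C)$ is of the form $k\xi$, and the proposition follows.
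\qed

\section{Orthogonal modular varieties}\label{sec: orthogonal}

By Corollary \ref{cor: transfer}, it remains to place any two $0$-dimensional cusps of the other varieties
on a Siegel or Hilbert modular variety.
We use the embeddings indicated in \cite[\S 4]{Ma2}.

\subsection{Proof of Theorem \ref{main}}\label{ssec: orthogonal proof}

Let $\Lambda$ have signature $(2,n)$ with $n\geq 3$.
The $0$-dimensional cusps are the isotropic lines of $\LQ$.
Take two of them, $I\ne J$, and write $U$ for the hyperbolic plane over $\Q$.

Suppose that $\LQ$ has Witt index $2$.
Either $I+J$ is an isotropic plane, or it is a copy of $U$ whose complement contains another copy.
In both cases it lies in a subspace $U\oplus U$.
Adding a nonzero vector orthogonal to this subspace,
we obtain $V\simeq U\oplus U\oplus\langle -t\rangle$ with $t>0$.
Then $\mathrm{Spin}(V)\simeq\Sp_4$ over $\Q$,
and the domain of $V$ is the Siegel space of genus $2$.

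Suppose that $\LQ$ has Witt index $1$.
Then $I+J\simeq U$, and its complement is anisotropic of signature $(1,n-1)$.
Choose a plane $K$ of signature $(1,1)$ in the complement and put $V=(I+J)\oplus K$.
The form on $K$ is a multiple of the norm form of a real quadratic field $F$.
So $\mathrm{Spin}(V)\simeq\mathrm{Res}_{F/\Q}\SL$, and the domain of $V$ is $\HH^2$.

In either case the inclusion $V\subset\LQ$ gives a modular map to $Y$
from a Siegel or Hilbert modular variety, whose $0$-dimensional cusps are the isotropic lines of $V$.
These include $I$ and $J$, so $c(I)=c(J)$ by Corollary \ref{cor: transfer}.
\qed

\subsection{Other modular varieties}\label{ssec: other}

Let $A$ be the imaginary quadratic field or the definite quaternion algebra,
and let $V$ be the given $2n$-dimensional space over $A$.
In the first case we multiply the form by a nonzero purely imaginary element of $A$,
so that it is skew-Hermitian in both cases.
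The $0$-dimensional cusps are the $n$-dimensional isotropic subspaces of $V$.

Let $I$ and $J$ be two of them.
The proof of \eqref{eqn: normal form} is valid over $A$.
It gives a basis $e_1,\dots,e_n,f_1,\dots,f_n$ with
$(e_j,f_k)=\delta_{jk}$ and $(e_j,e_k)=(f_j,f_k)=0$,
such that $I$ and $J$ are each spanned by $n$ of the basis vectors.
The $\Q$-span $V_0$ of this basis is a symplectic space with $V=V_0\otimes_{\Q}A$,
and $I$, $J$ come from Lagrangians $I_0, J_0\subset V_0$.

Extension of scalars maps $\Sp(V_0)$ into the isometry group of $V$.
In our basis, $\D$ is the tube domain over the cone of
positive definite Hermitian $n\times n$ matrices over $A\otimes_{\Q}\R$.
The inclusion of the real symmetric matrices embeds the Siegel space of genus $n\geq 2$
equivariantly in $\D$, and sends the cusps $I_0$, $J_0$ to $I$, $J$.
Corollary \ref{cor: transfer} gives $c(I)=c(J)$,
and Theorem \ref{main} is proved in all cases.
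\qed

\end{document}
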